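\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Modular representations with two long Jordan blocks]{Dimension formulae for modular representations of $\gl_N$ with two long Jordan blocks}
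\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a nilpotent $p$-character of $\gl_N$ of Jordan type $\lambda$, and let $r$ be the number of boxes of $\lambda$ outside its first two rows. For $r=0$ and $p$ large compared with $N$, Dobrovolska, Nandakumar and Yang wrote the dimension of each simple module as a product over the arcs of an annular crossingless matching. We extend their formula to every $\lambda$. The dimension is a positive sum of such products, and for fixed $r$ three deletion rules reduce the coefficients to a finite table. The formula holds for regular and singular central characters once $p$ exceeds a bound that depends only on $r$. In particular, the dimensions predicted by Lusztig's conjecture are correct beyond a bound that is independent of the two largest Jordan blocks. For Jordan type $(a,b,1)$ we obtain a closed formula valid for every prime.
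\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak g=\gl_N$ over an algebraically closed field $\kk$ of characteristic $p>0$, and let $e\in\mathfrak g^*$ be nilpotent of Jordan type $\lambda=(\lambda_1\ge\dots\ge\lambda_k)$. Lusztig conjectured that the simple modules with $p$-character $e$ are described by a canonical basis in the $K$-theory of the Springer fibre. Bezrukavnikov and Mirkovi\'c \cite{BM} proved this using the localization theorem of \cite{BMR}; see also \cite{BL}. Their theorem determines the dimensions of the simple modules when $p$ exceeds a bound depending on $N$. For $e=0$, Williamson \cite{Wi} showed that such a bound must grow at least exponentially with $N$.

More is known when $\lambda$ has two rows. Building on \cite{AN}, Dobrovolska, Nandakumar and Yang \cite{DNY} proved a product formula for the dimensions, for $p\gg0$ and regular central characters. It extends Jantzen's formula for subregular $e$ \cite{J}. Chang, Hu and Topley \cite{CHT} later used Yangians to find the dimensions for $\lambda=(n,n)$ in every characteristic.

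We show that the two-row case is the first in a hierarchy indexed by
\[ r=N-\lambda_1-\lambda_2 . \]
When $r$ is fixed, the first two rows may grow arbitrarily. One bound on $p$ and one finite table of integers then give all the dimensions.

\subsection{Overview of results}
Let $d(e)$ be half the dimension of the orbit of $e$. Put $v_i=\lambda_{i+1}+\dots+\lambda_k$, so that $v_0=N$ and $v_2=r$. We take $k\geq2$, allowing $\lambda_2=0$. If $p\nmid N$, our results apply equally to $\mathfrak{sl}_N$.

\begin{definition}
A \emph{periodic sequence of length $v$} is a weakly increasing sequence of integers $(x_s)_{s\in\Z}$ with $x_{s+v}=x_s+p$. A \emph{word of type $\lambda$} is a word $t=t_1\cdots t_N$ in which the letter $j$ occurs $\lambda_j$ times. We extend it periodically. A periodic sequence $x$ of length $N$ is \emph{admissible} for $t$ if $t_i\ge t_{i+1}$ whenever $x_i=x_{i+1}$.
\end{definition}

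The residues of $x_1,\dots,x_N$ specify a central character: up to a common shift, they are the coordinates of $\mu+\rho$. The simple modules with $p$-character $e$ and this central character are indexed by the words $t$ for which $x$ is admissible (Section \ref{sec:W}). We denote them by $M(t,x)$.

\begin{definition}
Let $\alpha$ be a word of type $(m+n,n)$. Read $1$ as an opening bracket and $2$ as a closing bracket. The matched pairs $(i,j)$, $i<j$, are the \emph{arcs} of $\alpha$, and the unmatched opening brackets are its \emph{rays}. Arcs and rays are counted modulo the period. This identifies $\alpha$ with an annular crossingless matching in the set $\mathrm{Cross}(m,n)$ of \cite{DNY}. For a periodic sequence $\xi$ of length $m+2n$, put
\[ \Pi_\alpha(\xi)=\prod_{(i,j)\in\alpha}(\xi_j-\xi_i). \]
This integer is nonzero exactly when $\xi$ is admissible for $\alpha$.

For a word $t$ of type $\lambda$, let $\alpha_t$ be the word obtained by replacing each letter $\ge3$ with the two letters $12$. It has type $(\lambda_1+r,\lambda_2+r)$.
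\end{definition}

\begin{definition}\label{def:tail}
A \emph{tail} $\bz=(z_{i,s})$ consists of a periodic sequence of length $v_i$ for each $2\le i<k$. We regard $z_{i,s}$ as the value of a point $(i,s)$ of \emph{colour} $i$, and $x_s$ as the value of a point $(0,s)$. Let $\bz!$ be the product of the factorials of the multiplicities of the values in each colour $i\geq 2$, taken over one period.

Order the points by value, breaking ties by putting the higher colour first and then the lower index. This order is the \emph{frame} $f(x,\bz)$. The \emph{position} of a point of colour $0$ or $2$ is $s+s'$, where $(0,s)$ and $(2,s')$ are the last points of these colours that do not come after it. Let $\xi(x,\bz)$ be the periodic sequence of length $N+r$ that has $x_s$ in the position of $(0,s)$ and $z_{2,s}-1$ in the position of $(2,s)$. For $r=0$ there is only the empty tail, and $\xi=x$.
\end{definition}

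In Definition \ref{def:m} we attach an integer $m(t,f,\alpha)\ge0$ to a word $t$, a frame $f$ and a matching $\alpha$ of the same type as $\alpha_t$. It depends on neither $p$ nor $x$.

\begin{theorem}[Main Theorem]\label{main}
For each $r$ there are constants $c$, $N_0$ and $p_0$, depending only on $r$, with the following properties. Let $\lambda$ be any partition of $N$ with $N-\lambda_1-\lambda_2=r$, and let $t$ be a word of type $\lambda$.
\begin{enumerate}
\item[(a)] If $p>p_0$ and $x$ is admissible for $t$, then
\begin{equation}\label{eq:main}
\dim M(t,x)=p^{d(e)}\sum_{\bz}\frac1{\bz!}\sum_\alpha m\bigl(t,f(x,\bz),\alpha\bigr)\,\Pi_\alpha\bigl(\xi(x,\bz)\bigr).
\end{equation}
\item[(b)] If $m(t,f,\alpha)\ne0$, then $\alpha$ contains all but at most $c$ of the arcs of $\alpha_t$. The number of such pairs $(f,\alpha)$ is bounded by a polynomial in $N$ depending only on $r$.
\item[(c)] Let $r\ge1$. The three deletions of Definition \ref{def:rules} preserve $m(t,f,\alpha)$ and $r$, and they decrease $N$. If $N>N_0$ and none of them applies, then $m(t,f,\alpha)=0$.
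\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The polynomials in $p$ and the weight that give the dimensions of the simple modules for $p\gg0$, as in Lusztig's conjecture, give them for every $p>p_0(r)$.
\end{corollary}

Here $N$ may be much larger than $p$, in which case every central character is singular. For $r\le1$ no condition on $p$ is needed, and we can evaluate the coefficients.

\begin{theorem}\label{small}
Let $p$ be any prime and let $x$ be admissible for $t$.
\begin{enumerate}
\item[(a)] If $\lambda=(a,b)$, then $\dim M(t,x)=p^{d(e)}\,\Pi_t(x)$.
\item[(b)] Let $\lambda=(a,b,1)$, and shift the indices so that $t_N=3$. Let $i<N$ be the largest integer such that $(i,i+1)$ is an arc of $\alpha_t$. Then
\[ \dim M(t,x)=p^{d(e)}\sum_{u=x_i}^{x_N-1}\Pi_{\alpha_t}(\xi^u). \]
Here $\xi^u$ is obtained by merging $x$ with $u+p\Z$, and is numbered so that $u$ has position $j$ when $x_{j-1}\le u<x_j$.
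\end{enumerate}
\end{theorem}

For $p\gg0$ and strictly increasing $x$, part (a) is the Main Theorem of \cite{DNY}. Their second kind of factor comes from the arcs $(i,j)$ with $i\le N<j$. For $a=b$ the dimensions are those found in \cite{CHT}.

\begin{example}
Let $\lambda=(1,1,1)$. For $t=123$, put $g=x_2-x_1$ and $g'=x_3-x_2$. The sum in (b) is $g'\binom g2+g\binom{g'+1}2=\frac12gg'(g+g')$, which is Weyl's formula. For $t=213$ the arcs of $\alpha_t$ are $(3,4)$ and $(2,5)$, and $i=-1$. If $p=3$ and $(x_1,x_2,x_3)=(2,3,4)$, the sum is $0+2+3+2=7$, the dimension of $\mathfrak{psl}_3$.
\end{example}

The dependence of $p_0$ on $r$ cannot be removed. By \cite{Wi}, applied to $\lambda=(1^{r+2})$, it is at least exponential. We do not determine the best $p_0(r)$, and we have not computed the tables for $r\ge2$. The torsion found in \cite{Hex} for permutations of three-row shape suggests that there is no similar theorem with three long rows, but we do not prove this.

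\subsection{Contents}
Section \ref{sec:prelim} recalls modular finite $W$-algebras and Webster's cylindrical KLRW algebras. Section \ref{sec:functor} relates them. The method there is that of \cite{KTWWY,We}, and we give proofs because we need small $p$.

Sections \ref{sec:restrict} and \ref{sec:bound} contain the main argument. We restrict a simple module to the subalgebra attached to the first two rows, where its composition factors are indexed by matchings. A grading shows that these matchings differ from $\alpha_t$ in boundedly many places. A refinement of Tarasov's irreducibility argument \cite[\S3.3]{Mo} then allows us to split off a common arc as a tensor factor. Section \ref{sec:dim} deduces the dimension formulae.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite $W$-algebras}\label{sec:W}
Let $W$ be the truncated shifted Yangian over $\kk$ attached to $\lambda$ \cite{BK,GT1}. We number the rows from the longest, so our generating series $D_j(u)$, $E_i(u)$, $F_i(u)$ are the series $D_{k+1-j}(u)$, $E_{k-i}(u)$, $F_{k-i}(u)$ of \cite{BK}. We put the shift $\lambda_1-\lambda_2$ on $F_1$ and all other shifts on the $E_i$. Set
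\[ A_i(u)=\prod_{j>i}(u-k+j)^{\lambda_j}D_j(u-k+j),\qquad 0\le i<k. \]
The algebra $W$ is graded by the root lattice, has a triangular decomposition, and is the reduction of a $\Z$-form. It has a finite-dimensional restricted quotient $W^{[p]}$. We use the following facts, which come from Premet's theorem \cite{P} and from the isomorphisms, PBW bases and highest weight theory of Goodwin and Topley \cite{GT1,GT2}.

\begin{enumerate}
\item[(W1)] The reduced enveloping algebra $U_e(\mathfrak g)$ is the algebra of matrices of size $p^{d(e)}$ over $W^{[p]}$.
\item[(W2)] A finite-dimensional simple graded $W$-module is determined, up to grading shift, by a tableau of shape $\lambda$ with unordered rows. On its highest vector, $A_i(u)$ acts by $\prod(u+a)$, where $a$ runs over the entries of rows $i+1,\dots,k$. The simple $W^{[p]}$-modules correspond bijectively to the tableaux with entries in $\mathbb F_p$.
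\item[(W3)] The negative part of $W^{[p]}$ is spanned by ordered monomials in root vectors, with exponents less than $p$. For each $i<j$ there are $\lambda_j$ root vectors with the weight of $F_i\cdots F_{j-1}$.
\end{enumerate}

Let $L(t,x)$ be the simple module whose tableau has $x_i$ in row $t_i$, for $1\le i\le N$. Let $M(t,x)$ be the corresponding $U_e(\mathfrak g)$-module. Thus $\dim M(t,x)=p^{d(e)}\dim L(t,x)$.

We need two homomorphisms. Both are given by formulae with integer coefficients, and so they reduce modulo $p$.

The first is the representation by difference operators \cite{FMO}, \cite[Theorem 4.5]{KWWY}. Take variables $y_{i,s}$ for $1\le i<k$ and $1\le s\le v_i$, and put $y_{0,s}=x_s$. Let $\delta_{i,s}$ be the substitution $y_{i,s}\mapsto y_{i,s}+1$. Then $A_i(u)$ acts by $\prod_s(u+y_{i,s})$. Up to a sign independent of $n$, the successive coefficients of $E_i(u)$ and $F_i(u)$ act, for $n=0,1,\dots$, by
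\begin{equation}\label{eq:gklo}
\begin{aligned}
E_i&:\quad\sum_s(i+1-k-y_{i,s})^n\,\frac{\prod_{s'}(y_{i,s}-y_{i+1,s'})}{\prod_{s'\ne s}(y_{i,s}-y_{i,s'})}\,\delta_{i,s}^{-1},\\
F_i&:\quad\sum_s(i-k-y_{i,s})^n\,\frac{\prod_{s'}(y_{i,s}-y_{i-1,s'})}{\prod_{s'\ne s}(y_{i,s}-y_{i,s'})}\,\delta_{i,s}.
\end{aligned}
\end{equation}

The second is the comultiplication $\Delta\colon W\to W'\otimes U(\gl_2)$ of \cite[\S\S4, 11]{BK}, where $W'$ is attached to $\lambda$ with a column of height two removed. Put $T(u)=(\delta_{ij}+e_{ij}u^{-1})_{i,j=1,2}$ and
\[ G(u)=\begin{pmatrix}1&0\\F_1(u)&1\end{pmatrix}\begin{pmatrix}D_2(u)&0\\0&D_1(u)\end{pmatrix}\begin{pmatrix}1&E_1(u)\\0&1\end{pmatrix}. \]
The images of $F_1,D_2,D_1,E_1$ are the Gauss factors of the matrix product $G(u)T(u)$, with the first $\lambda_1-\lambda_2$ coefficients of the lower factor omitted. That lower factor is
\begin{equation}\label{eq:DF}
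F_1\otimes1+(D_1\otimes T_{21})\,(D_2\otimes T_{11}+D_2E_1\otimes T_{21})^{-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:DE}
\Delta(E_2^{(n+1)})=E_2^{(n+1)}\otimes1+E_2^{(n)}\otimes e_{11}+[E_2^{(n)},E_1^{(1)}]\otimes e_{21}
\end{equation}
for every generator $E_2^{(n)}$ of $W'$. Each remaining generator $X$ maps to $X\otimes1$. For $\lambda_1=\lambda_2$ this is the baby comultiplication. Formula \eqref{eq:DF} shows that it restricts to the shifted Yangian in which $F_1$ is shifted as well.

\subsection{Cylindrical KLRW algebras}
A \emph{configuration} is a periodic arrangement of points $(i,s)$ on a line, up to isotopy, where $0\le i<k$ and $s\in\Z$. The points of each colour $i$ occur in the order of $s$, and translation by one period sends $(i,s)$ to $(i,s+v_i)$. We call the colours $0,1,2$ \emph{red}, \emph{black} and \emph{blue}. Points of colour $\ge2$ are \emph{tail points}. Erasing the black points leaves a frame.

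Extend the variables by $y_{i,s+v_i}=y_{i,s}$. From now on, red points have variable $0$. Let $\widetilde S=S\ltimes\Lambda$ be the product of the non-extended affine symmetric groups of the colours $i\ge1$, where $S$ is the finite part and $\Lambda$ is the translation lattice. It acts on the variables through $S$.

Let $\cA$ be the category whose objects are configurations and whose morphisms are $\Z$-linear combinations of periodic string diagrams. Red strands do not cross each other. Diagrams are evaluated in $\mathbb Q(y)\rtimes\widetilde S$ by the following rules.
\begin{itemize}
\item A dot on $(i,s)$ is $y_{i,s}$.
\item A crossing of $(i,s)$ with $(i,s+1)$ is the Demazure operator $(y_{i,s}-y_{i,s+1})^{-1}(1-\sigma_{i,s})$.
\item A crossing of adjacent colours that leaves the higher colour on the left is $y-y'$. Here $y$ and $y'$ are the variables of the two points, and $y$ belongs to the odd colour.
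\item Every other crossing is $1$.
\end{itemize}
This is Webster's cylindrical KLRW category \cite{We}, with the total winding number of each colour recorded in the objects. It is presented by the local KLR relations. These do not depend on which of two opposite crossings carries the factor $y-y'$.

Call a dotless diagram \emph{reduced} if no two strands of equal or adjacent colours cross twice. The \emph{basis theorem} states that any choice of one reduced diagram for each $\sigma\in\widetilde S$ is a basis of $\Hom(w,w')$ over $\Z[y]$, acting on either side \cite[Lemma 8.10]{We}. Its proof, which follows \cite[Theorem 2.5]{KL}, works over $\Z$. Comparing leading terms shows that crossings of distant colours are immaterial, and that the evaluation remains faithful over any field.

The category $\cA$ is graded. A dot has degree $2$, and a crossing has degree $-2$, $1$ or $0$ according as its colours are equal, adjacent or distant. Turning diagrams upside down is an anti-involution $*$, which defines duals of modules. Finally, $\cA$ has a polynomial representation $w\mapsto\Z[y]$, in which $\Lambda$ acts trivially.

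\section{From diagrams to $W$-modules}\label{sec:functor}

From now on we assume that
\begin{equation}\label{eq:p} p>v_2+\dots+v_{k-1}. \end{equation}
The right side is at most $r(r+1)/2$, so there is no condition when $r\le1$. A \emph{large} prime means one exceeding a bound that may depend on $N$.

\subsection{The functor}
Fix $x$. A \emph{pattern} $\ba=(a_{i,s})$ consists of a periodic sequence of length $v_i$ for each $1\le i<k$. Ordering these values together with $x$, as in Definition \ref{def:tail}, gives a configuration $w_\ba$.

Let $S_\ba\subset\widetilde S$ be the finite group permuting points of equal colour and value. Dots and crossings of such points generate a nil-Hecke algebra. Let $\partial_\ba$ be its longest Demazure operator, and let $\varepsilon_\ba$ be the usual idempotent projecting onto the $S_\ba$-invariants. The nil-Hecke algebra is a matrix algebra of size $|S_\ba|$ over the invariant polynomials, and $\varepsilon_\ba$ is a diagonal matrix unit.

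A \emph{step} passes from one pattern to another by changing the value of one point, and of its translates, by $\pm1$. We draw it without crossings of equal colours.

\begin{lemma}\label{steps}
For all patterns $\ba,\bb$ and all $\sigma\in\widetilde S$, there is a reduced diagram $w_\ba\to w_\bb$ with permutation $\sigma$ that is a product of steps and nil-Hecke crossings. We may require that all rightward steps come first, and that no strand steps in both directions.
\end{lemma}

\begin{proof}
Each strand has a displacement $\mu=b_{i,\sigma(s)}-a_{i,s}$. In rounds $n=1,2,\dots$, move all strands with $\mu\ge n$ one unit to the right. In further rounds $n=1,2,\dots$, move all strands with $\mu\le-n$ one unit to the left. The difference between the values of any two strands is monotone from round to round.

To carry out a rightward round, first bring the moving strands to the right within each set of equal colour and value. By \eqref{eq:p}, some integer $q$ is not the value of a tail point. Treat the values $q+p-1,\dots,q$ in this order, working from right to left within each value. Two moving strands of adjacent colours could change order only if the one of higher colour started at a value congruent to $q$, and this is excluded. Leftward rounds are treated from left to right, starting at $q$. Finish by permuting points of equal colour and value. Monotonicity shows that the diagram is reduced.
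\end{proof}

\begin{proposition}\label{functor}
Let $X$ be a module over $\cA\otimes\kk$ on which the dots are nilpotent. Then
\[ \Phi_x(X)=\bigoplus_\ba\varepsilon_\ba X(w_\ba) \]
is a $W$-module, graded by the sums $\sum_{s=1}^{v_i}a_{i,s}$. On the summand $\ba$, the series $A_i(u)$ has generalized eigenvalue $\prod_{s=1}^{v_i}(u+a_{i,s})$. The functor $\Phi_x$ is exact. It sends simple modules to simple graded modules or zero, and it distinguishes the simple modules that it does not kill.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the fraction field of $\kk[[y]]$. The operators \eqref{eq:gklo} act on finitely supported $S$-equivariant families of elements of $\mathcal K$, indexed by $\prod_{i\ge1}\Z^{v_i}$. The member indexed by $a$ is regarded as a germ at $a$ modulo $p$.

Let $\widetilde S$ act on the index set with translations scaled by $p$. The patterns are representatives of the orbits, and $\ba$ has stabilizer $S_\ba$. Hence the families supported on the orbit of $\ba$ form the space $\mathcal K[\Lambda]^{S_\ba}=\varepsilon_\ba\mathcal K[\Lambda]$. Note that $\mathcal K[\Lambda]$ is a faithful module over $\mathcal K\rtimes\widetilde S$.

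A component of \eqref{eq:gklo} from $\ba$ to $\bb$ is zero unless the two patterns differ by a step $\psi$. The step is rightward for $E_i$ and leftward for $F_i$. The factors of the numerator that vanish at $\bb$ multiply to $\pm\psi$, by our rules for crossings. The vanishing factors of the denominator, together with the sum over $s$, give the Demazure operator $\partial'$ from $(S_\ba\cap S_\bb)$-invariants to $S_\bb$-invariants. So the component is
\begin{equation}\label{eq:component}
\partial'\,\varphi\,h\,\psi\,\varepsilon_\ba ,
\end{equation}
where $h$ is an $(S_\ba\cap S_\bb)$-invariant unit of $\kk[[y]]$. As $n$ varies, $\varphi$ runs over a basis of the polynomials in the moving variable. These components lie in the completion of $\cA\otimes\kk$ with respect to the dots. They satisfy the relations of $W$ by faithfulness. This defines $\Phi_x$.

We claim that the components of elements of $W$ are dense in each space $\varepsilon_\bb\Hom(w_\ba,w_\bb)\varepsilon_\ba$. The coefficients of the $A_i(u)$ separate the patterns of a given weight, and they generate a dense subalgebra of each $\kk[[y]]^{S_\ba}$. For a step $\psi$ and nil-Hecke elements $\nu,\nu'$, we have
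\[ \varepsilon_\bb\,\nu\,\psi\,\nu'\varepsilon_\ba=\partial'h'\psi\,\varepsilon_\ba \]
for some $(S_\ba\cap S_\bb)$-invariant $h'$. Such invariants are generated by the $S_\bb$-invariants and the moving variable, so this morphism is obtained from \eqref{eq:component}. The claim now follows from Lemma \ref{steps}, because $\varepsilon_\ba$ generates its nil-Hecke algebra as an ideal. The remaining assertions are the usual properties of truncation by idempotents.
\end{proof}

\subsection{Simple modules and their integral forms}
Let $w_t$ be the configuration in which the red point $i$ is immediately preceded by points of colours $t_i-1,\dots,2,1$. We number the points so that $t_1,\dots,t_N$ contribute the indices $1,\dots,v_j$ in colour $j$. Let $f_t$ be the frame of $w_t$.

\begin{definition}
For an endomorphism $\psi$ of $w_t$, let $\theta_t(\psi)$ be the constant term of $\psi\cdot1$ in the polynomial representation. For $R=\Z$ or a field, define the graded module
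\[ \sL_R(t)(w)=\Hom_R(w_t,w)\big/\{\psi:\theta_t(\psi'\psi)=0\text{ for all }\psi'\colon w\to w_t\}. \]
We write $\sL(t)$ for $\sL_\kk(t)$.
\end{definition}

\begin{proposition}\label{simples}\leavevmode
\begin{enumerate}
\item[(a)] The module $\sL(t)$ is simple. If $x$ is admissible for $t$, then $\Phi_x\sL(t)\cong L(t,x)$.
\item[(b)] For large $p$, the graded module $\sL(t)$ is self-dual. It is spanned by reduced diagrams in which each strand of colour $i$ moves weakly to the left, by at most $iv_i$ periods.
\item[(c)] The group $\sL_\Z(t)$ is free of finite rank. There is a surjection $\sL_\Z(t)\otimes\kk\to\sL(t)$, which is an isomorphism for large $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\ba$ be the pattern whose values in colour $i$ are the $x_j$ with $t_j>i$, numbered as in $w_t$. Apply the construction of $\Phi_x$ to the completed polynomial representation, and let $\ev$ be the constant term on the summand $\ba$.

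At any value, the numbers $n_i$ of points of colour $i$ in $\ba$ satisfy $n_{i-1}\ge n_i$. A component of $F_i$ ending at $\ba$ has a numerator of degree $n_{i-1}$ and a Demazure operator of length $n_i-1$. Hence $\ev\circ F_i=0$. By the triangular decomposition, $\ev$ is an eigenvector for the weight zero part of $W$, and $\gamma\mapsto\ev(\gamma\cdot1)$ is the highest matrix coefficient of $L(t,x)$.

First take $p$ large and $x$ strictly increasing. Then $w_\ba=w_t$ and $S_\ba=1$, so density shows that $\theta_t$ is multiplicative modulo $p$. It is therefore multiplicative over $\Z$. Consequently, over any field, $\sL(t)(w_t)$ is a line that generates $\sL(t)$ and lies in every nonzero submodule. So $\sL(t)$ is simple. The $S$-invariant polynomials of positive degree are central and kill this line, so the dots are nilpotent.

Now let $x$ be any admissible sequence, and let $\psi\colon w_t\to w_\ba$ be the reduced diagram with no crossings of equal colours. Number the points of each colour at a given value from $1$. By admissibility, $\psi$ evaluates to the product over all values of
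\[ \pm\prod_{i\ge1}\ \prod_{s'<s\le n_i}(y_{i,s}-y_{i-1,s'}), \]
while $\psi^*$ evaluates to $1$. Applying the longest Demazure operators one colour at a time, from the highest colour down, gives $\partial_\ba\psi\cdot1=\pm1$. Thus $\ev(\gamma\cdot1)=\pm\theta_t(\psi^*\gamma\,\partial_\ba\psi)$. So the highest matrix coefficient of $L(t,x)$ is a matrix coefficient of $\Phi_x\sL(t)$. The latter module is therefore nonzero, hence simple, and isomorphic to $L(t,x)$.

(b) Choose $x$ with gaps so large that every configuration comes from a pattern, and use the diagrams of Lemma \ref{steps}. A diagram that begins with a rightward step raises the highest weight, and so gives zero. By (W3), the total leftward displacement in colour $i$ is at most
\[ (p-1)\sum_{l\le i<j}\lambda_j=(p-1)\,iv_i . \]
Dots kill the generator, so these diagrams span. In particular, $\dim\sL(t)$ is bounded independently of $p$.

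The dual of $\sL(t)$ is simple, and its image under $\Phi_x$ has the same highest weight. So it is isomorphic to $\sL(t)$. Looking at $w_t$ shows that there is no grading shift.

(c) The integer matrix $(\theta_t(\psi'\psi))$, taken blockwise over all $w$, has rank $\dim\sL(t)$ modulo $p$. By (b) it has finite rank $n$ over $\mathbb Q$. Choosing $n$ independent rows embeds $\sL_\Z(t)$ in $\Z^n$. The surjection is clear from the definition. It is an isomorphism whenever $p$ does not divide a fixed nonzero minor of size $n$.
\end{proof}

\section{Restriction to the first two rows}\label{sec:restrict}

\subsection{The two-row case}
Let $a,b$ be integers with $0<b-a\le p$. Let $V=V[a,b]$ be the restricted simple $\gl_2$-module with highest weight $(b+k-2,\,a+k-1)$. It has a basis $\sv_s=e_{21}^s\sv_0$, $0\le s<b-a$. Conditions such as ``lies strictly between $a$ and $b$'' are read modulo $p$. The following computation goes back to Tarasov; see \cite[\S3.3]{Mo}.

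\begin{lemma}\label{top}
Let $X$ be a $W'$-module.
\begin{enumerate}
\item[(a)] Suppose that $\zeta=\sum_{n\le s}\eta_n\otimes\sv_n\in X\otimes V$, with $\eta_s\ne0$, is killed by $E_1(u)$ and is an eigenvector of $D_1(u)$. Then the same holds for $\eta_s$. The eigenvalue on $\zeta$ is that on $\eta_s$ multiplied by $1+(a+s+k-1)u^{-1}$.
\item[(b)] The same holds for a covector $\sum_{n\le s}\eta_n\otimes\sv_n^*$, with $F_1(u)$, $D_2(u)$ and the factor $1+(b-s+k-2)u^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $(GT)_{12}\zeta=0$ and $(GT)_{22}\zeta=\Delta(D_1)\zeta$. Take the coefficient of $\sv_s$ in both equations, noting that $T_{12}$ lowers the index. In (b), take the coefficient of $\sv_s^*$ after applying \eqref{eq:DF} and $\Delta(D_2)=D_2\otimes T_{11}+D_2E_1\otimes T_{21}$. Here $T_{21}$ lowers the index of a covector.
\end{proof}

Let $k=2$ for the rest of this subsection. Write a tableau as a pair $(P,Q)$ of multisets. Its first row $P$ holds the values of the opening brackets, and its second row $Q$ holds those of the closing brackets. In Lemma \ref{top}, suppose that $\zeta$ has highest weight $(P,Q)$ and that $X$ is finite-dimensional and graded. Then $X$ has a composition factor $(P',Q')$ with
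\begin{equation}\label{eq:rows}
P=P'+\{a+s\}\quad\text{in case (a)},\qquad Q=Q'+\{b-s\}\quad\text{in case (b)}.
\end{equation}

We use two kinds of character. Take variables $X_y$, $y\in\Z$, with $X_{y+p}=\omega X_y$. Define $\ch$ of a $W$-module by summing the dimensions of its summands $\ba$, weighted by $\prod_{s=1}^{v_1}X_{a_{1,s}}$.

Similarly, take variables $g_j$ with $g_{j+N}=\omega g_j$. Here \emph{gap $j$} lies between the red points $j$ and $j+1$. For an $\cA$-module $X$, put $\Ch X=\sum_w\dim X(w)\,g^w/w!$. The monomial $g^w$ records the gaps containing the black points $1,\dots,v_1$, and $w!$ is the product of the factorials of the occupation numbers. The substitution
\begin{equation}\label{eq:subst} g_j\mapsto\sum_{x_j<y\le x_{j+1}}X_y \end{equation}
turns $\Ch X$ into $\ch\Phi_xX$. Renumbering the black points multiplies both characters by a power of $\omega$. We suppress such renumberings in our notation for simple modules.

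\begin{proposition}\label{tworow}
If $x$ is admissible for the matching $\alpha$, then
\[ \ch L(\alpha,x)=\prod_{(i,j)\in\alpha}\ \sum_{x_i<y\le x_j}X_y . \]
For large $p$, we have $\Ch\sL(\alpha)=C_\alpha$, where $C_\alpha=\prod_{(i,j)\in\alpha}(g_i+\dots+g_{j-1})$.
\end{proposition}

\begin{proof}
If there are no arcs, the module is one-dimensional. Otherwise choose an arc $(i,i+1)$, and put $a=x_i$ and $b=x_{i+1}$. Let $L'$ be the simple module obtained by deleting this arc. The operators $\Delta(D_1)$ and $\Delta(D_2)$ are triangular with respect to the weight of the first factor, so characters multiply. By induction, it suffices to show that $L'\otimes V[a,b]$ is simple.

If it is not, then it has a singular vector or covector below the highest weight. We may take this to be an eigenvector, of highest weight $(P,Q)$. The eigenvalue of $A_0(u)$ shows that $P+Q$ consists of the residues of $x_1,\dots,x_N$. None of these lies strictly between $a$ and $b$, so $s=0$ in \eqref{eq:rows}. Then $\eta_0$ is singular and lies below the highest weight of $L'$, a contradiction.

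The last assertion follows because \eqref{eq:subst} is injective when $x$ is strictly increasing.
\end{proof}

This proves Theorem \ref{small}(a).

\subsection{The multiplicities}\label{sec:mult}
Return to arbitrary $\lambda$. Let $\cB$ be the diagram category of type $(\lambda_1+r,\lambda_2+r)$, enlarged by giving its $N+r$ red strands central variables $\kappa_j$ of degree $2$ in place of $0$.

For a frame $f$, the spaces $\sL(t)(w)$ with $w$ of frame $f$ form a graded $\cB$-module $\sL(t)[f]$. The red and blue points of $f$, numbered by position, serve as the red points of $\cB$. The variable $\kappa_j$ acts by the dot on a blue point and by zero on a red point. Configurations that differ by moving black points past colours $\ge3$ are identified. The $\kappa_j$ kill every simple subquotient.

\begin{definition}\label{def:m}
Let $m_p(t,f,\alpha)$ be the multiplicity of $\sL(\alpha)$ in $\sL(t)[f]$, summed over grading shifts and renumberings. By Propositions \ref{simples}(c) and \ref{tworow}, it takes the same value for all large $p$. This value is $m(t,f,\alpha)$.
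\end{definition}

Thus the $m(t,f,\alpha)$ are found by expanding the ranks of the groups $\sL_\Z(t)(w)$ in terms of the polynomials $C_\alpha$.

Call $(t,f,\alpha)$ \emph{$p$-realizable} if there are $x$ and $\bz$ such that $x$ is admissible for $t$, $f=f(x,\bz)$, and $\xi=\xi(x,\bz)$ is admissible for $\alpha$. For large $p$, every triple is $p$-realizable.

Let $Y$ be the shifted Yangian of $\gl_2$ generated by $D_1,D_2,E_1,F_1$. It preserves the sum $L(t,x)_\bz$ of the summands whose pattern has tail $\bz$. On this space, $A_0(u)A_2(u-1)$ has generalized eigenvalue $\prod_{j=1}^{N+r}(u+\xi_j)$. We make $L(\alpha,\xi)$ a $Y$-module by shifting $u$ and multiplying $D_1,D_2$ by a common scalar series, so that given black values have the same eigenvalues in both modules.

A black point of value $y$ precedes a blue point of value $z$ exactly when $y\le z-1$. Therefore $\bz!\,\ch L(t,x)_\bz=\ch\Phi_\xi(\sL(t)[f])$. Characters of simple graded $Y$-modules are linearly independent, since their highest weights differ. Hence all composition factors of $L(t,x)_\bz$ have the form $L(\alpha,\xi)$, and
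\begin{equation}\label{eq:mult}
m_p(t,f,\alpha)=\bz!\,[L(t,x)_\bz:L(\alpha,\xi)]
\end{equation}
for every realization $(x,\bz)$. When this number is nonzero, we call $(\bz,\alpha)$ a \emph{constituent} of $L(t,x)$.

\begin{lemma}\label{compare}
Formula \eqref{eq:main} holds with $m_p$ in place of $m$. Every $p$-realizable triple satisfies $m_p\le m$, with equality if $\sL(t)=\sL_\Z(t)\otimes\kk$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:mult} and Proposition \ref{tworow}. For the second, apply the same character calculation to $\sL_\Z(t)\otimes\kk$. The substitution \eqref{eq:subst}, made with $\xi$, sends $C_\alpha$ to $\ch L(\alpha,\xi)$ if $\xi$ is admissible for $\alpha$, and to zero otherwise. So the multiplicities for this module are $m(t,f,\alpha)/\bz!$. Now use the surjection onto $\sL(t)$.
\end{proof}

\subsection{Splitting off an arc}

\begin{proposition}\label{factor}
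Let $L'=L(t',x')$ be a simple $W'$-module, and let $0<b-a\le p$. Assume one of the following.
\begin{enumerate}
\item[(i)] No $x'_i$ lies strictly between $a$ and $b$, and no pattern occurring in $L'$ has a blue value in $(a,b]$.
\item[(ii)] Any two constituents $(\bz,\alpha)$ and $(\bz',\alpha')$ of $L'$ have a common arc $(j,j')$ with $\xi_j=a$ and $\xi_{j'}=b$, both for $\xi=\xi(x',\bz)$ and for $\xi=\xi(x',\bz')$.
\end{enumerate}
Then $L'\otimes V[a,b]$ is simple, and its tableau is obtained by adding $a$ to row $1$ and $b$ to row $2$. Its constituents are obtained from those of $L'$, with the same multiplicities, by inserting an opening bracket of value $a$ and a closing bracket of value $b$.
\end{proposition}

\begin{proof}
Under either hypothesis, inserting these brackets into a constituent adds an arc with values $a,b$ and leaves the values of the other arcs unchanged. By Proposition \ref{tworow}, the composition factors of $L'_\bz\otimes V$ over $Y$ are therefore as stated.

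We claim that all composition factors $(P,Q)$ of a given $L'_\bz$ have the same number of elements of $Q$ strictly between $a$ and $b$. The same then holds for $P$, since $P+Q$ is fixed. Under (i), both numbers are zero. Under (ii), let $(j,j')$ be a common arc of two factors. The brackets inside it are balanced. By admissibility, those of value $a$ are opening and those of value $b$ are closing. Hence
\begin{equation}\label{eq:count}
\#\{q\in Q:a<q<b\}=\tfrac12(j'-j-1)-\#\{i<j':\xi_i=b\},
\end{equation}
which proves the claim.

Now take a homogeneous singular vector or covector of $L'\otimes V$ that is an eigenvector for all the $D_j$. It belongs to a single tail $\bz$. The claim and \eqref{eq:rows} force $s=0$ in Lemma \ref{top}.

A singular covector is thus $\eta\otimes\sv_0^*$, with $\eta$ killed by $F_1$. Since $\Delta(F_i)=F_i\otimes1$ for $i\ge2$, the covector $\eta$ is singular, and so it has the highest weight.

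A singular vector is $\eta\otimes\sv_0$, where $\eta$ is killed by $E_i$ for all $i\ne2$. It remains to show that $E_2(u)\eta=0$. The coefficient of $\sv_0$ in \eqref{eq:DE} gives
\[ \bigl(E_2^{(n+1)}+(b+k-2)E_2^{(n)}\bigr)\eta=0\qquad\text{for all }n. \]
In \eqref{eq:gklo}, this combination inserts the factor $b+1-y_{2,s}$. That factor is invertible unless the moving point arrives at the value $b+1$. So $E_2^{(n)}\eta$ lies in $L'_{\bz'}$, where $\bz'$ is obtained from $\bz$ by raising a blue value from $b$ to $b+1$. Under (i) there is no such blue value, and we are done.

Assume (ii), and suppose that $\eta'=E_2^{(n)}\eta\ne0$. Passing from $\bz$ to $\bz'$ raises one term of $\xi$ from $b-1$ to $b$. Apply \eqref{eq:count} to a common arc of a factor of $L'_\bz$ and a factor of $L'_{\bz'}$. The left side must be smaller by one for the second factor. If $b=a+1$ this is absurd, since the left side is zero for both.

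If $b>a+1$, the coefficient of $\sv_1$ in \eqref{eq:DE} gives $E_1^{(1)}E_2^{(l)}\eta=0$ for all $l$. The defining relation
\[ [E_2^{(n)},E_1^{(l+1)}]-[E_2^{(n+1)},E_1^{(l)}]=-E_2^{(n)}E_1^{(l)} \]
then gives $E_1^{(l+1)}\eta'=E_1^{(1)}E_2^{(n+l)}\eta=0$. Also, $A_1(u)$ commutes with $E_2^{(n)}$. So $L'_{\bz'}$ has a composition factor with the same $Q$ as $\eta$, again a contradiction.

All singular vectors and covectors therefore have the highest weight. Since that weight space is a line, $L'\otimes V$ is simple.
\end{proof}

\section{The matchings that occur}\label{sec:bound}

In this section $r\ge1$ and $p$ is large. When $\xi$ is strictly increasing, $\Phi_\xi$ kills no nonzero module. So every finite-dimensional simple graded $\cB$-module is some $\sL(\alpha)$, up to shift and renumbering.

\subsection{A single crossing}
A \emph{cup} is an arc of the form $(j,j+1)$. Suppose that $(j,j+1)$ is not a cup of $\alpha$, and that $j$ and $j+1$ are not both rays. The Temperley--Lieb \emph{move} $\alpha\mapsto U_j\alpha$ joins $j$ to $j+1$ and joins their former partners to each other. If one of the two was a ray, the partner of the other becomes a ray. If they were joined around the annulus, that arc is replaced by the cup.

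Let $\cB^j\subset\cB$ be the following subcategory. Its objects have no black point in gap $j$. In its diagrams, black strands cross the strands $j$ and $j+1$ together, and $\kappa_j,\kappa_{j+1}$ occur only through symmetric polynomials. Put $\Theta_jX=\cB\otimes_{\cB^j}X$. This functor is right exact. It plays the role of the wall-crossing functors, which are described by tangles in \cite{AN}.

\begin{lemma}\label{theta}
If $(j,j+1)$ is a cup of $\alpha$, then $\Theta_j\sL(\alpha)=0$. Otherwise $\Theta_j\sL(\alpha)$ is finite-dimensional and has the composition factor $\sL(\alpha)$ in degrees $0$ and $2$. Every other composition factor is $\sL(U_j\alpha)$ in degree $1$, and there is none if $j$ and $j+1$ are both rays.
\end{lemma}

\begin{proof}
In the first case $g_j$ divides $C_\alpha$, so $\sL(\alpha)$ vanishes on the objects of $\cB^j$.

In general, choose the basis diagrams so that the strands ending in gap $j$ enter it last. This shows that $\Theta_j$ preserves finite dimension. It also shows that $\Theta_jX(w)=X(w)\oplus\kappa_jX(w)$ if gap $j$ of $w$ is empty.

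Suppose that gap $j$ of $w$ contains one black point, with variable $y$. Let $\psi_-\colon w_-\to w$ and $\psi_+\colon w_+\to w$ bring it in from the left and from the right. They evaluate to $1$ and $y-\kappa_{j+1}$. We claim that they freely generate, over $\cB^j$, the morphisms to $w$ from objects of $\cB^j$. This is a form of the categorified Serre relation of \cite{KL}.

First crossing both strands and then applying $\psi_+$ or $\psi_-$ gives $(y-\kappa_{j+1})\psi_-$ or $(y-\kappa_j)\psi_+$. Since $y$ and $\kappa_j+\kappa_{j+1}$ lie in $\cB^j$, the basis theorem now gives generation. A relation would read $\beta_-+(y-\kappa_{j+1})\beta_+=0$, with $\beta_\pm$ symmetric in $\kappa_j,\kappa_{j+1}$. Exchanging these two variables and subtracting gives $\beta_\pm=0$. This proves the claim.

Let $q$ record the grading, and put $C=\Ch_q\sL(\alpha)$. We have shown that
\begin{equation}\label{eq:theta}
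\Ch_q\Theta_j\sL(\alpha)\equiv(1+q^2)\,C\big|_{g_j=0}+q\,g_j\Bigl(\frac{\partial C}{\partial g_{j-1}}+\frac{\partial C}{\partial g_{j+1}}\Bigr)\Big|_{g_j=0}\pmod{g_j^2}.
\end{equation}
The simple characters remain linearly independent modulo $g_j^2$. Indeed, their leading monomials, which put each black point at the right end of its arc, are distinct and squarefree. By self-duality, the right side of \eqref{eq:theta} is symmetric about degree $1$. Hence so is every graded multiplicity.

At $q=1$, the right side is $C_\alpha+s_jC_\alpha$ modulo $g_j^2$, where $s_j$ sends $g_j$ to $-g_j$ and $g_{j\pm1}$ to $g_{j\pm1}+g_j$. Write $g_i=Z_{i+1}-Z_i$, so that $s_j$ exchanges $Z_j$ and $Z_{j+1}$. If $j$ and $j+1$ lie on different arcs, with partners $a$ and $b$, then the identity
\[ (Z_{j+1}-Z_a)(Z_j-Z_b)-(Z_j-Z_a)(Z_{j+1}-Z_b)=(Z_{j+1}-Z_j)(Z_a-Z_b) \]
gives $s_jC_\alpha-C_\alpha=C_{U_j\alpha}$. The same equation is immediate if exactly one of the two points is a ray. The difference is $0$ if both are rays, and it is $(1+\omega)C_{U_j\alpha}$ if they are joined around the annulus.

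So each renumbering of $\sL(U_j\alpha)$ occurs at most once, and by symmetry it occurs in degree $1$. Setting $g_j=0$ in \eqref{eq:theta} shows that $\sL(\alpha)$ has graded multiplicity $1+q^2$.
\end{proof}

\subsection{A bound independent of $N$}
A \emph{pair} of $t$ is an occurrence $t_it_{i+1}=12$. Pairs give cups of $\alpha_t$, and $\alpha_t$ has exactly $r$ other cups.

\begin{proposition}\label{bound}
There is a constant $c\ge r$, depending only on $r$, such that $m(t,f,\alpha)\ne0$ implies the following.
\begin{enumerate}
\item[(a)] The matching $\alpha$ is obtained from $\alpha_t$ by at most $c$ moves, and it contains all but at most $c$ of the arcs of $\alpha_t$.
\item[(b)] The positions of any red point in $f$ and in $f_t$ differ by at most $c$.
\item[(c)] There are at most $c$ pairs of $t$ between any blue point of $f$ and the next red point to its right whose letter is $\ge3$.
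\item[(d)] If the positions $j-c,\dots,j+c$ are rays of $\alpha_t$, then $j$ is a ray of $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $\sL(t)[f_t]=\sL(\alpha_t)$, in degree $0$. Take $x$ with large gaps, and let $\bz$ be the tail of the highest vector. The space $L(t,x)_\bz$ is generated over $Y$ by the highest vector, and any vector in it killed by $E_1$ is singular. So it is simple, and its highest weight is that of $L(\alpha_t,\xi)$. Since $\xi$ is strictly increasing, the assertion follows.

Consider the spanning diagrams of Proposition \ref{simples}(b). The number of tail strands, and the number of periods through which each one moves, are bounded in terms of $r$. So there is a constant $K=K(r)$ such that each diagram has at most $K$ crossings between tail strands of equal colour. The same bounds limit the number of blue strands crossing a given red strand, which gives (b).

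Cut such a diagram at each crossing that involves no black strand. The pieces in between act through $\cB$. Starting from $X=\sL(t)[f_t]$, we follow the diagram: at each cut, replace $X$ by the $\cB$-submodule generated by its image under the crossing. There are two cases.
\begin{itemize}
\item If the crossing involves a colour $\ge3$, it commutes with $\cB$. The new module is a quotient of $X$.
\item Otherwise a blue strand crosses a red or blue strand, in positions $j,j+1$. This crossing is defined on the objects of $\cB^j$, and its evaluation shows that it commutes with $\cB^j$. The new module is a quotient of $\Theta_jX$.
\end{itemize}
In both cases the grading is shifted by the degree of the crossing. This degree is $-2$ at no more than $K$ cuts, and it is nonnegative at all the others.

The modules obtained at the ends of the diagrams span $\sL(t)[f]$. By Lemma \ref{theta} and right exactness, every composition factor $\sL(\alpha)$ of $\sL(t)[f]$ therefore has a \emph{history}: a sequence of matchings from $\alpha_t$ to $\alpha$, with one term for each piece of a diagram. At a cut of the first kind the matching is unchanged. At a cut of the second kind, $(j,j+1)$ is not a cup of the current matching, which is then either unchanged or moved by $U_j$.

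If the history has $n$ moves, the composition factor lies in degree at least $n-2K$. In particular, all composition factors lie in degrees $\ge-2K$. Since $\sL(t)[f]$ and the $\sL(\alpha)$ are self-dual, they all lie in degrees $\le2K$. Hence
\[ n\le4K. \]

A move destroys at most two arcs, which gives (a). A move destroys a ray only if that ray is adjacent to the end of an arc, which gives (d).

For (c), note that at most $8K$ cups of $\alpha_t$ are ever destroyed during a history. A blue strand cannot pass from position $j+1$ to position $j$ while $(j,j+1)$ is a cup. It started just before a red point with letter $\ge3$, and it ends weakly to the left of that place. By (b), its final position is within a bounded distance of the position in $f_t$ of the next red point. So it has passed all but boundedly many of the cups given by the pairs in (c). These cups are distinct modulo the period, so their number is bounded in terms of $r$.
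\end{proof}

By Lemma \ref{compare}, these conclusions hold for the constituents of $L(t,x)$ in every characteristic satisfying \eqref{eq:p}.

\section{Dimension formulae}\label{sec:dim}

\subsection{The deletion rules}
Let $r\ge1$ and put $H=6c+2$. In a triple $(t,f,\alpha)$, we regard $\alpha$ as a word written on the red and blue points of $f$, and $\alpha_t$ as a word written on those of $f_t$. In each word, a point has one of three \emph{types}: left end of an arc, right end of an arc, or ray.

A \emph{block} is a set of consecutive red points with the following properties. They carry the same letter of $t$, which is $1$ or $2$. They are not separated by a tail point of $f$. They all have one and the same type in both $\alpha_t$ and $\alpha$.

\begin{definition}\label{def:rules}
A pair of $t$ is \emph{remote} if at least $H$ further pairs lie between it and the next letter $\ge3$ to its right. The deletions are the following.
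\begin{enumerate}
\item[(D1)] If $\alpha$ joins the two red points of a remote pair, delete them.
\item[(D2)] If at least $H$ arcs of $\alpha_t$ join two blocks, delete one point from each block.
\item[(D3)] If a block consists of at least $H$ rays, delete one of its points.
\end{enumerate}
In each case we remove the points and their translates from $f$, and their letters from $t$ and $\alpha$. We denote the result by $(t',f',\alpha')$.
\end{definition}

The type of $t'$ is again a partition, with the same rows $\lambda_3,\dots,\lambda_k$.

\begin{proposition}\label{delete}
Suppose that $(t,f,\alpha)$ is $p$-realizable. If a deletion applies, then $(t',f',\alpha')$ is $p$-realizable and $m_p(t,f,\alpha)=m_p(t',f',\alpha')$. If $t$ has a remote pair that $\alpha$ does not join, then $m_p(t,f,\alpha)=0$.
\end{proposition}

\begin{proof}
Fix a realization $(x,\bz)$, and write $x'$ for the sequence left after deleting points from $x$.

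Consider a remote pair $(i,i+1)$, and put $a=x_i<b=x_{i+1}$. Proposition \ref{bound}(c), applied to $t'$, shows that no pattern of $L(t',x')$ has a blue value in $(a,b]$. By Proposition \ref{factor}(i), we have $L(t,x)\cong L(t',x')\otimes V[a,b]$, and every constituent of this module joins the red points $i$ and $i+1$. Together with \eqref{eq:mult}, this proves both assertions about remote pairs.

For the other two rules, first lower all the values of $x$ on each block concerned to the first value on that block. This preserves the frame and both admissibility conditions. So we may assume that $x$ is constant on these blocks. Then $(x',\bz)$ realizes $(t',f',\alpha')$.

For (D2), let $a<b$ be the values on the two blocks. An arc is shorter than the period, so $b-a\le p$. At least $6c+1$ arcs of $\alpha_{t'}$ join the blocks. At most $4c$ of them have an end among the first or last $c$ positions of a block. By Proposition \ref{bound}(b), the ends of the others have values $a$ and $b$ for the tail of every constituent of $L(t',x')$. By Proposition \ref{bound}(a), two constituents together lack at most $2c$ of these arcs. So Proposition \ref{factor}(ii) applies, and \eqref{eq:mult} gives the result.

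For (D3), choose two consecutive red points of the shortened block, each at least $2c$ places from both of its ends. By Proposition \ref{bound}(b) and (d), whenever $m(t',f'',\alpha'')\ne0$, these two points and all points between them are rays of $\alpha''$. The black points in a configuration of $\sL(\alpha'')$ lie under arcs. Hence $\sL_\Z(t')$, and therefore $\sL(t')$, vanishes on every configuration with a black point between the two chosen points.

Insert a new red strand between them. Define a module $X$ to be zero if either of the two new gaps contains a black point, and to equal $\sL(t')$ otherwise. Crossings of the new strand with tail strands act as the identity. Every local relation involving the new strand and a black strand has zero source. The other relations hold because they hold in $\sL(t')$. The module $X$ is simple, because $\sL(t')$ is.

The modules $\Phi_xX$ and $L(t',x')$ have summands of the same dimension for every pattern. Comparing highest weights gives $\Phi_xX=L(t,x)$. Each constituent of $L(t',x')$ has a ray at the value of the block, and inserting another ray there does not change its character. So the multiplicities agree.
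\end{proof}

\begin{lemma}\label{exists}
There is a constant $N_0=N_0(r)$ such that some deletion applies whenever $N>N_0$ and $m(t,f,\alpha)\ne0$.
\end{lemma}

\begin{proof}
If $t$ has a remote pair, then (D1) applies, by Proposition \ref{delete} for large $p$. Otherwise $t$ has at most $rH$ pairs. Then $\alpha_t$ has at most $rH+r$ cups, and $\alpha$ has at most $rH+r+c$. Between two consecutive cups, a matching has first right ends, then rays, then left ends. So the number of changes of type in both matchings is bounded in terms of $r$.

Cut the sequence of red points at these changes, at the tail points of $f$, and on both sides of each letter $\ge3$. This gives at most $B=B(r)$ pieces in a period. A piece with at least $H$ points has the same type in $\alpha_t$ and $\alpha$, by Proposition \ref{bound}(a), (b) and (d). It is therefore a block.

If (D3) does not apply, then $\alpha_t$ has at most $BH$ rays, so $\lambda_1-\lambda_2\le BH$. Up to translation, at most $2B^2$ pairs of pieces can be joined by an arc. So if (D2) does not apply, then $\lambda_2\le2B^2H$. We may take $N_0=r+BH+4B^2H$.
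\end{proof}

\subsection{Proof of the Main Theorem}
For $r=0$ we have $m(t,f,\alpha)=\delta_{t,\alpha}$, and the theorem is Proposition \ref{tworow}. Let $r\ge1$.

Part (b) follows from Proposition \ref{bound}(a). It leaves at most $(N+r+1)^c$ matchings. The number of frames is also polynomial in $N$, since boundedly many tail points move through boundedly many periods. Part (c) is Proposition \ref{delete} for large $p$, together with Lemma \ref{exists}.

For (a), there are only finitely many words with $N\le N_0$. By Proposition \ref{simples}(c), we can choose $p_0\ge r(r+1)/2$ such that $\sL(t)=\sL_\Z(t)\otimes\kk$ for all of them whenever $p>p_0$. Fix such a prime. We show by induction on $N$ that $m_p=m$ for every $p$-realizable triple.

If $N\le N_0$, or if $m(t,f,\alpha)=0$, this is Lemma \ref{compare}. Otherwise a deletion applies. Using Proposition \ref{delete} for $p$, then induction, and then Proposition \ref{delete} for a large prime, we get
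\[ m_p(t,f,\alpha)=m_p(t',f',\alpha')=m(t',f',\alpha')=m(t,f,\alpha). \]
Only $p$-realizable triples contribute to \eqref{eq:main}, so Lemma \ref{compare} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By the proof of Lemma \ref{compare}, the double sum in \eqref{eq:main} equals $\sum_\ba\operatorname{rank}\sL_\Z(t)(w_\ba)/|S_\ba|$. Group the patterns according to their configuration and the equalities among their values. Each group has $\prod_{i=1}^N\binom{x_{i+1}-x_i}{n_i}$ members, where $n_i$ is the number of distinct values in $(x_i,x_{i+1}]$. So for each $t$, the right side of \eqref{eq:main} is a single polynomial in $x_1,\dots,x_N$ and $p$. These polynomials give the dimensions for all large $p$ and all regular weights. They are therefore the dimension polynomials of \cite{BMR,BM}.
\end{proof}

\begin{remark}
The constants are effective. The proofs bound $K$, $c$ and $N_0$ by polynomials in $r$. For $N\le N_0$, the minor in Proposition \ref{simples}(c) can be formed from the diagrams of Proposition \ref{simples}(b) and their reflections. There are $\exp(r^{O(1)})$ of these, and each has $r^{O(1)}$ crossings of equal or adjacent colours. So the entries have size at most $\exp(r^{O(1)})$, and Hadamard's inequality gives $p_0(r)\le\exp\exp(r^{O(1)})$.
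\end{remark}

\subsection{The case $\lambda=(a,b,1)$}

\begin{proof}[Proof of Theorem \ref{small}(b)]
Condition \eqref{eq:p} holds for every prime. There is one blue point in each period. Let $f_j$ be the frame in which $(2,1)$ has position $j$, so that it lies between the red points $j-1$ and $j$. Then $f_t=f_N$.

Between two configurations with the same frame, we can choose basis diagrams in which the blue strand is vertical. Hence each $\sL(t)[f_j]$ is a simple $\cB$-module or zero. The highest vector of $L(t,x)$ and \eqref{eq:mult} show that $\sL(t)[f_N]=\sL(\alpha_t)$.

Suppose that $\sL(t)[f_j]=\sL(\alpha_t)$, and that $(j-1,j)$ is not a cup of $\alpha_t$. We claim that $\sL(\alpha_t)$ is nonzero on some configuration in which gap $j-1$ is empty. If the letter in position $j$ is $1$, take $w_{\alpha_t}$. Otherwise both letters are $2$. Let $\psi$ move the black point from gap $j-1$ to gap $j-2$, and let $\partial$ cross the two black points there. Then $\theta_{\alpha_t}(\psi^*\partial\psi)=\pm1$, which proves the claim.

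On the configurations with this gap empty, the crossing of the blue strand with the red strand $j-1$ is invertible and commutes with $\cB^{j-1}$. So the simple modules $\sL(t)[f_j]$ and $\sL(t)[f_{j-1}]$ have isomorphic nonzero truncations to these configurations. Hence $\sL(t)[f_{j-1}]=\sL(\alpha_t)$.

On the other hand, $\sL(\alpha_t)$ vanishes whenever the gap under one of its cups is empty, by Propositions \ref{simples}(c) and \ref{tworow}. So every diagram from $w_t$ in which the blue strand passes the cup $(i,i+1)$ or the cup $(N,N+1)$ gives zero.

Thus $m_p(t,f_j,\alpha)$ is $1$ if $\alpha=\alpha_t$ and $i<j\le N$, and it is $0$ otherwise. These frames correspond to the values $u=z_{2,1}-1$ with $x_i\le u<x_N$. Lemma \ref{compare} now gives the formula.
\end{proof}

\end{document}
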